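# A short proof of the uniqueness of sign-changing radial bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortázar, García-Huidobro and Yarur proved that $\Delta u+f(u)=0$ has, up to sign, at most one radial bound state with a given number of sign changes, provided $1<n\le4$ and $(F/f)'\ge\frac{n-2}{2}$ wherever $F>0$. We give a short, self-contained proof, based on the fact that each stage of the oscillation preserves one partial order. The proof needs less regularity and works in every dimension. For $n\ge2$ it requires only $(F/f)'\ge\frac{n-2}{2(n-1)}$, so it also covers $\Delta u-u+u^3=0$ in $\mathbb R^3$.

## 1. Introduction

Let $n>1$ be real, let $f:\mathbb R\to\mathbb R$ be continuous and odd, and put $F(s)=\int_0^s f$. A *bound state* is a solution $u\in C^1[0,\infty)\cap C^2(0,\infty)$ of

$$u''+\frac{n-1}{r}\,u'+f(u)=0 \tag{1}$$

with $u(0)>0$, $u'(0)=0$ and $u(r)\to0$ as $r\to\infty$. Compact support is allowed. Our standing hypothesis is:

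**(H)** There is $\beta>0$ such that $F\le0$ on $[0,\beta]$, $F(\beta)=0$, and $f$ is positive and $C^1$ on $[\beta,\infty)$.

On $[\beta,\infty)$ we write $G=F/f$. Then $G(\beta)=0$, $G'(\beta)=1$, $G>0$ on $(\beta,\infty)$, and $Gf'=(1-G')f$.

### Known results

The theorem we reprove is the main result of Cortázar, García-Huidobro and Yarur.

**Theorem** ([CGY, Theorem 1.1]). *Let $1<n\le4$. Suppose that $f\in C^1(0,\infty)$ and $f'\in L^1(0,1)$. Suppose there are $\beta>b>0$ such that $f\le0$ and $f\not\equiv0$ on $[0,b]$, $f>0$ on $(b,\infty)$, and $F(\beta)=0$. If $G'\ge\frac{n-2}{2}$ on $(\beta,\infty)$, then for each $k\ge0$ there is at most one bound state with exactly $k$ sign changes.*

Its proof sorts the initial heights into shooting sets and shows, by Sturm comparison, that solutions near a bound state intersect between consecutive extrema. It then compares nearby solutions in several cases, according to where they intersect, and ends with a continuation argument. The extension to weighted equations in [CGH] follows the same scheme. Earlier results for one sign change are in [Tr, CGY0].

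Later work treats particular nonlinearities. Cohen, Li and Schlag [CLS] proved, with computer assistance, the uniqueness of the first twenty excited states for $f=u^3-u$ and $n=3$. Tang [Ta] proved uniqueness for all $k$ when $f=|u|^{p-1}u-u$, $n\ge3$ and $1<p<\frac{n+2}{n-2}$. His method tracks the zeros of the shooting variation through a family of auxiliary functions. It has been adapted to sublinear [ZZ], logarithmic [LSZ] and double-power [CW] nonlinearities. These results do not contain the theorem above, in which $f$ is general.

### What is new

Put

$$m=n-1,\qquad a=\max\{2m,\,1\}.$$

**Theorem 1.** *Let $n>1$. Assume* (H) *and*

$$G'\ge\frac12-\frac1a\quad\text{on }(\beta,\infty). \tag{2}$$

*Then for each $k\ge0$ there is at most one bound state with exactly $k$ sign changes.*

Theorem 1 contains [CGY, Theorem 1.1]. The hypotheses there imply (H). Also, the inequality $\frac{n-2}{2}\ge\frac12-\frac1a$ is equivalent to $a(3-n)\le2$, which holds because $(n-1)(3-n)\le1$ and $3-n<2$.

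For $n\ge\frac32$ we have $a=2m$, and (2) reads $G'\ge\frac{n-2}{2(n-1)}$. For example, $f(s)=s^3-s$ has

$$G'(s)=\frac14+\frac{s^2+1}{4(s^2-1)^2}.$$

When $n=3$ this satisfies (2), but not the condition of [CGY]. Theorem 1 therefore also answers the uniqueness problem of Hastings and McLeod [HM, Chapter 19], first solved in [Ta]. It does not reach Tang's full range of exponents.

The proof uses the *state*

$$X=(E,H),\qquad E=\tfrac12u'^2+F(u),\qquad H=r^aE.$$

We write $X_1<X_2$ if $E_1<E_2$ and $H_1<H_2$. We show that this order is preserved both inside and outside the band $|u|\le\beta$, and that two ordered solutions cannot both come to rest at $0$.

Any two bound states are thus compared directly. There are no shooting sets, no continuation argument, and no counting of zeros or intersections. Extrema need no separate treatment, and $f$ is never differentiated inside the band.

Several ingredients are classical. Comparison at equal heights and the weighted energy $r^{2n-2}E$ go back to Peletier and Serrin [PS], and the function $r\sqrt{2E}$ to [FLS]; all are used in [CGY]. Lemma 2 is a comparison argument of Kamke–Müller type. The use of the linearized equation follows Coffman [Co], the multiplier $F/f$ comes from Erbe and Tang [ET], and the first identity in (8) is used in [Ta, CW]. To our knowledge, the new points are the order-preserving structure and the use of the second identity in (8) to establish it.

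Section 2 is the complete proof of Theorem 1. It uses only standard facts on existence, uniqueness and differentiable dependence for ordinary differential equations. Section 3 is a supplement that recovers the other bound state theorem of [CGY].

## 2. Proof of Theorem 1

Along any solution of (1),

$$E'=-\frac mr\,u'^2. \tag{3}$$

### 2.1. The pieces of a bound state

An *arc* is a solution on an interval $[\rho,\rho^*]$ with $u>\beta$ in the interior and $u(\rho^*)=\beta$. It starts either at $\rho=0$ with $u(0)>\beta$ and $u'(0)=0$ (a *central* arc), or at $\rho>0$ with $u(\rho)=\beta$ and $u'(\rho)>0$.

A *descent* is a solution that starts from the value $\beta$ at a positive radius and satisfies $u'<0$, $E>0$ and $u\ge-\beta$. It is a *crossing* if it ends at the value $-\beta$. It is a *tail* if it is defined up to some $R\le\infty$, with $u\to0$ and $\liminf r|u'|=0$ as $r\uparrow R$.

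Replacing $u$ by $-u$ changes neither (1) nor $X$, so we use the same names for the negatives of these pieces.

**Lemma 1.** *A bound state with $k$ sign changes consists of a central arc, then $k$ pairs (crossing, arc), then a tail. If the tail ends at $R<\infty$, then $u=0$ on $[R,\infty)$.*

*Proof.* Since $E$ is nonincreasing and $F(u)\to0$, the function $u'^2$ has a limit at infinity. This limit is $0$ because $u$ is bounded. Hence $E(r)=m\int_r^\infty u'(s)^2\,ds/s$, which is positive for $r<R:=\sup\{s:u(s)\ne0\}$.

As $F\le0$ on $[-\beta,\beta]$, it follows that $u(0)>\beta$, and that $u'\neq0$ wherever $|u|\le\beta$ and $r<R$. Each stay outside the band is finite because $u\to0$. After entering the band, $u$ is strictly monotone until it leaves the band or $r$ reaches $R$. In the first case it changes sign once and begins a new arc. In the second case it tends to $0$ without changing sign. Then $\liminf_{r\uparrow R}r|u'|=0$, because $u'(R)=0$ if $R<\infty$, and $u'$ is integrable near infinity if $R=\infty$. ∎

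### 2.2. Inside the band

On a descent we use $t=\beta-u$ as the independent variable and write a dot for $d/dt$. Then $F=F(\beta-t)\le0$ is a given continuous function of $t$. With $w=|u'|=\sqrt{2(E-F)}$ we have

$$\dot r=\frac1w,\qquad \dot E=-\frac{mw}{r}. \tag{4}$$

This system is locally Lipschitz in $(r,E)\in(0,\infty)^2$, so its solutions are determined by their value at one point. From (4) and $E=\frac12w^2+F$,

$$\dot H=r^{a-1}\Big[\Big(\frac a2-m\Big)w+\frac{aF}{w}\Big]. \tag{5}$$

The right side of (5) is nondecreasing in $E$, since $a\ge2m$ and $F\le0$. It is nonincreasing in $r$, since either $a=1$, or $a=2m>1$ and the bracket is nonpositive.

**Lemma 2.** *If two descents satisfy $X_1<X_2$ at $t=0$, they do so as long as both are defined.*

*Proof.* Consider the first $t$ at which the inequality fails. There $X_1\ne X_2$, by uniqueness for (4). This leaves two possibilities.

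If $E_1=E_2$ and $H_1<H_2$, then $w_1=w_2$ and $r_1<r_2$. So $\dot E_2>\dot E_1$ by (4), which is impossible at a first zero of $E_2-E_1$.

If $H_1=H_2$ and $E_1<E_2$, then $r_1>r_2$ and $E_1<E_2$ near this point. So $H_2-H_1$ is nondecreasing there by (5), and cannot be reaching its first zero. ∎

**Lemma 3.** *Two tails cannot satisfy $X_1<X_2$ at $t=0$.*

*Proof.* Suppose they do. By Lemma 2, $X_1<X_2$ for $0\le t<\beta$. Let $W=r\sqrt{2E}$. Since $W\le r|u'|$, every tail has $\liminf_{t\to\beta}W=0$. By (4),

$$\dot W=\theta-\frac m\theta,\qquad \theta=\sqrt{\frac{E}{E-F}}. \tag{6}$$

The right side is independent of $r$ and nondecreasing in $E$. So $W_2-W_1$ is nondecreasing, and $\liminf W_2=0$ forces $W_2\le W_1$ throughout. As $E_1<E_2$, we get $r_2<r_1$ throughout.

Now $H=\frac12r^{a-2}W^2$. If $a\ge2$, that is, if $n\ge2$, this gives $H_2\le H_1$, a contradiction. If $a<2$, it gives $\liminf H_2=0$. This is again a contradiction, because $H_2-H_1$ is positive, and nondecreasing by (5). ∎

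### 2.3. Outside the band

The next lemma is the only place where (2) is used.

**Lemma 4.** *Let $u_1,u_2$ be arcs. Suppose that either both are central and $u_1(0)<u_2(0)$, or neither is central and their initial states satisfy $X_1<X_2$ and $E_2<\sup F$. Then their final states satisfy $X_1<X_2$.*

*Proof.* **Step 1: interpolation.** Join the two initial heights, or the two initial states, by a line segment with parameter $\tau\in[0,1]$. In the second case, a state $(E,H)$ prescribes the data $\rho=(H/E)^{1/a}$, $u(\rho)=\beta$, $u'(\rho)=\sqrt{2E}$.

Each $\tau$ gives an arc. Indeed, while $u\ge\beta$ we have $F(u)\le E(\rho)<\sup F$, so $u$ is bounded and

$$(r^mu')'=-r^mf(u)\le-cr^m$$

for some $c>0$. Hence $u$ comes down to $\beta$ at a finite radius $\rho^*$, and $u'(\rho^*)<0$.

By differentiable dependence on the data and the implicit function theorem, the arc and its endpoints are $C^1$ in $\tau$. (For this purpose, replace $f$ below $\beta$ by any $C^1$ extension; the arcs do not change.) The function $v=\partial_\tau u$ solves

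$$v''+\frac mr\,v'+f'(u)v=0.$$

**Step 2: two identities.** With $f$, $G$ and $G'$ evaluated at $u$, put

$$A=u'v'-u''v,\qquad B=u'v'+fv=A-\frac mr\,u'v,\qquad C=r^nA+ar^m\Big(Gv'-\frac12u'v\Big).$$

At an endpoint where $u=\beta$ we have $dr/d\tau=-v/u'$, $E=\frac12u'^2$ and $G=0$. The state at that endpoint therefore satisfies

$$\frac{dE}{d\tau}=A,\qquad \frac{dH}{d\tau}=r^a\Big(A-\frac{a}{2r}\,u'v\Big)=r^{a-n}C. \tag{7}$$

So it suffices to prove, for each $\tau$, that $A>0$ and $C>0$ at $\rho^*$.

The equations for $u$ and $v$, together with $Gf'=(1-G')f$, give

$$B'=-\frac{2m}{r}u'v',\qquad (r^mu'v)'=r^m(u'v'-fv),\qquad (r^mGv')'=r^m(G'B-fv).$$

Since $r^nA=r^nB+mr^mu'v$, it follows that

$$(r^nA)'=r^mB,\qquad C'=\Big(1-\frac a2+aG'\Big)r^mB. \tag{8}$$

By (2), the factor $1-\frac a2+aG'$ is nonnegative.

**Step 3: positivity of $B$.** At the initial point we have $B>0$, $r^nA\ge0$ and $C\ge0$. For a central arc this holds because $B(0)=fv(0)>0$, while $r^nA$ and $C$ vanish at $0$. For any other arc, (7) and the choice of the segment show that $A$ and $A-\frac a{2r}u'v$ are positive at $\rho$. The number $B$ lies between them, because $0<m\le a/2$.

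Suppose that $B$ has a first zero $z\in(\rho,\rho^*)$. By (8), $A>0$ and $C\ge0$ at $z$. Since $B(z)=0$, we have at $z$

$$m\,u'v=rA>0,\qquad aGv'=r^{-m}C+\Big(\frac a2-m\Big)u'v\ge0.$$

Thus $v\ne0$ and $v'\ge0$. But then

$$0=vB=(u'v)\,v'+fv^2>0,$$

a contradiction.

Hence $B>0$ on $[\rho,\rho^*)$. The factor $1-\frac a2+aG'$ is positive near $\rho^*$, because $G'(\beta)=1$. So (8) gives $A>0$ and $C>0$ at $\rho^*$. ∎

### 2.4. Conclusion

Let $u_1,u_2$ be bound states with $k$ sign changes. By Lemma 1 they consist of the same sequence of pieces. By (3), $E_j\le F(u_j(0))<\sup F$ everywhere.

Suppose that $u_1(0)<u_2(0)$. Applying Lemmas 4 and 2 alternately, we find that $X_1<X_2$ at the end of every arc and every crossing. In particular $X_1<X_2$ at the start of the tails, contrary to Lemma 3.

By symmetry, $u_1(0)=u_2(0)$. The two solutions then agree piece by piece: on arcs because $f\in C^1[\beta,\infty)$, and on descents by uniqueness for (4). Both vanish after the tail if it ends at a finite radius. Hence $u_1=u_2$, and Theorem 1 is proved. ∎

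## 3. Supplement: the second theorem of [CGY]

Theorem 1.2 of [CGY] gives uniqueness for one sign change under either of the two sets of conditions below. We recover it, and in case (a) extend it to any number of sign changes.

**Theorem 2.** *Assume* (H).

*(a) Suppose that $n>2$, that $g(s)=sf'(s)/f(s)$ is nonincreasing on $[\beta,\infty)$, and that $g(\beta)\le\frac n{n-2}$. Then for every $k\ge0$ there is at most one bound state with exactly $k$ sign changes.*

*(b) Suppose that $f(s)\ge(s-\beta)f'(s)$ and $G'(s)\ge\frac{n-2}{2n}$ for $s>\beta$. Then there is at most one bound state with exactly one sign change.*

*Proof of (a).* We have

$$G'=1-\frac{gF}{sf},\qquad sf(s)=\beta f(\beta)+\int_\beta^s(1+g)f\ \ge\ (1+g(s))F(s).$$

So $G'\ge1$ where $g\le0$, and $G'\ge\frac1{1+g}\ge\frac{n-2}{2(n-1)}$ where $g>0$. Theorem 1 applies. ∎

*Proof of (b).* If $n\le2$, then $a\le n$, so (2) holds and Theorem 1 applies. Let $n>2$, so that $a=2m$. As in §2.4, it suffices to rule out $u_1(0)<u_2(0)$. We use Steps 1 and 2 of Lemma 4, whose construction and identities do not depend on (2).

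*The central arc.* We have

$$\big(r^m[(u-\beta)v'-u'v]\big)'=r^m\,[f-(u-\beta)f']\,v.$$

At a first zero of $v$ in $(0,\rho^*)$ this would give $v'\ge0$, whereas $v'<0$ there. So $v>0$ on $(0,\rho^*)$. By (8), $(r^mA)'=-mr^{m-2}u'v>0$ on that interval. Hence $C\ge r^nA>0$ at $\rho^*$. By (7) and Lemma 2, $X_1<X_2$ at the start of the second arcs.

*The second arc.* Put

$$D=A-\frac{u'v}{r}=B+(n-2)\frac{u'v}{r}.$$

As in (7), $d(r^2E)/d\tau=r^2D$ at $\rho^*$. We claim that $A>0$ and $D>0$ there. As in Step 3, $A$ and $B$ are positive at $\rho$. If $B>0$ on $[\rho,\rho^*)$, the claim follows from (8) and $mD=(m-1)A+B$.

Otherwise let $z<\rho^*$ be the first zero of $B$. At $z$ we have $m\,u'v=rA>0$. Then $vB=0$ gives $v'<0$, and $B'\le0$ gives $u'<0$. Since $r^mu'$ is decreasing, $u'<0$ on $[z,\rho^*]$.

We now use a linearized form of the Pohozaev comparison of [ET, ST]. Put $h=1-\frac n2+nG'\ge0$ and

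$$P=r^nE+nr^mGu',\qquad \tilde C=r^nA+nr^m\Big(Gv'-\frac12u'v\Big).$$

Then $P'=hr^mu'^2$ and, as in (8), $\tilde C'=hr^mB$. Both functions are positive at $\rho$, where $r^{-n}\tilde C$ lies between $A$ and $B$. So $P>0$ on the whole arc, and $\tilde C(z)>0$.

On $[z,\rho^*]$ put $y=v/(ru')$ and $N=\tilde C+(n-2)Py$. Direct computation gives

$$y'=\frac{D}{ru'^2},\qquad N'=\Big(hr^m+\frac{(n-2)P}{ru'^2}\Big)D,\qquad N=\Big(r^n+\frac{nr^mG}{u'}\Big)D-2r^nFy.$$

At $z$, the functions $y$, $D$ and $N$ are positive. At a first zero of $D$ in $(z,\rho^*]$, the first two formulas would give $y>0$ and $N>0$, while the third would give $N\le0$. So $D>0$ and $y>0$ on $[z,\rho^*]$, and $A=D+u'^2y>0$. This proves the claim.

*The tails.* By the claim, the tails start with $E_1<E_2$ and $W_1<W_2$. As long as $E_1<E_2$, the difference $W_2-W_1$ is nondecreasing by (6). At a first point with $E_1=E_2$ we would therefore have $r_1<r_2$, and so $\dot E_2>\dot E_1$, which is impossible. Hence $W_2-W_1$ stays above a positive constant, contradicting $\liminf W_2=0$. ∎

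## References

[CGH] C. Cortázar, M. García-Huidobro, P. Herreros, *On the uniqueness of bound state solutions of a semilinear equation with weights*, arXiv:1809.07711.

[CGY0] C. Cortázar, M. García-Huidobro, C. S. Yarur, *On the uniqueness of the second bound state solution of a semilinear equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 2091–2110.

[CGY] C. Cortázar, M. García-Huidobro, C. S. Yarur, *On the uniqueness of sign changing bound state solutions of a semilinear equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 599–621; arXiv:1001.4729. Theorem numbers refer to the arXiv version.

[CLS] A. Cohen, Z. Li, W. Schlag, *Uniqueness of excited states to $-\Delta u+u-u^3=0$ in three dimensions*, Anal. PDE 17 (2024).

[Co] C. V. Coffman, *Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions*, Arch. Rational Mech. Anal. 46 (1972), 81–95.

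[CW] W. Chen, Z. Wang, *Uniqueness of prescribed-node radial bound states for a zero-mass double-power equation*, arXiv:2610.15405.

[ET] L. Erbe, M. Tang, *Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball*, J. Differential Equations 138 (1997), 351–379.

[FLS] B. Franchi, E. Lanconelli, J. Serrin, *Existence and uniqueness of nonnegative solutions of quasilinear equations in $\mathbb R^n$*, Adv. Math. 118 (1996), 177–243.

[HM] S. P. Hastings, J. B. McLeod, *Classical Methods in Ordinary Differential Equations*, Amer. Math. Soc., 2012.

[LSZ] T. Liu, X. Sun, W. Zou, *Uniqueness of bound states to the logarithmic Schrödinger equation*, arXiv:2606.19077.

[PS] L. A. Peletier, J. Serrin, *Uniqueness of positive solutions of semilinear equations in $\mathbb R^n$*, Arch. Rational Mech. Anal. 81 (1983), 181–197.

[ST] J. Serrin, M. Tang, *Uniqueness of ground states for quasilinear elliptic equations*, Indiana Univ. Math. J. 49 (2000), 897–923.

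[Ta] M. Tang, *Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$*, Invent. Math. (2026); arXiv:2409.06915.

[Tr] W. C. Troy, *The existence and uniqueness of bound-state solutions of a semi-linear equation*, Proc. R. Soc. A 461 (2005), 2941–2963.

[ZZ] C. Zhang, X. Zhang, *Uniqueness of bound states for sublinear elliptic equations*, arXiv:2606.17840.
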